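\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{Evidence of nonlinear dynamics in financial series:\\ the exact range of the BDS test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonlinear dependence in a time series is often inferred by comparing the BDS statistic with the normal law in many embedding dimensions, although the theorem behind the test keeps the dimension fixed. We determine exactly when this comparison is asymptotically correct. For $M$ delay vectors of dimension $m$ from an IID series, the statistic is asymptotically standard normal if and only if $M(K/C)^m\to\infty$, where $C$ and $K$ are the usual constants of the test. Past this point its size tends to one, and further on to zero. One additional variance term restores the normal law on the largest possible range, $M^2C^m\to\infty$, with an error bound uniform in $m$. When $m\to\infty$, the corrected test is also unaffected by parameter estimation, even for standardized GARCH residuals. The applications concern returns, deterministic series and price levels.

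\medskip\noindent
\emph{Keywords:} Chaos; Nonlinear dynamics; Time series; BDS test.
\end{abstract}

\section{Introduction}

The law that drives a financial market is not known, and it has to be studied through a single recorded series. Before asking whether such a series is chaotic, one asks whether it can be distinguished from noise. A standard tool is the test of Brock, Dechert and Scheinkman (BDS) \cite{BDS}, which counts close pairs of delay vectors. The dimension of the hidden system is also unknown, so the test is repeated in higher and higher dimensions. How far can this be taken? And does the test remain valid after a model has been fitted?

Rodriguez Carranza, Cabral and Ponte Bejarano \cite{RCP} studied 21 years of daily share prices of the Peruvian company MINSUR. They concluded that the series has nonlinear dependence, and left the presence of chaos undecided. Besides a surrogate data comparison, their evidence is a table of BDS statistics up to dimension 15, each compared with $1.96$.

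In this article we strengthen the theorem on which this kind of evidence rests. We find its exact range of validity, correct the statistic beyond that range, and extend it to residuals of fitted models. The results are mathematical. We do not reanalyse the MINSUR data, and we report no simulations.

\section{Delay coordinates and the correlation integral}

Following Takens \cite{Takens} and Sauer, Yorke and Casdagli \cite{SYC}, a real series $s_1,\dots,s_{M+m-1}$ is represented by the delay vectors
\[
X_i=(s_i,\dots,s_{i+m-1}),\qquad 1\le i\le M .
\]
Fix a radius $\epsilon>0$ and let $h(x,y)=\mathbf 1\{|x-y|\le\epsilon\}$. Put
\[
H_{ij}=\prod_{t=0}^{m-1}h(s_{i+t},s_{j+t}),\qquad
S=\sum_{1\le i<j\le M}H_{ij},\qquad N=\binom M2 .
\]
The pair $(i,j)$ is \emph{close} if $H_{ij}=1$. The correlation integral of Grassberger and Procaccia \cite{GP} is $C_m(M,\epsilon)=S/N$. We also use
\[
\hat C=C_1(M,\epsilon),\qquad
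\hat K=\frac{1}{M(M-1)(M-2)}\sum_{i,j,k\le M\ \mathrm{distinct}}h(s_i,s_j)h(s_j,s_k),
\]
and the polynomial
\[
v_m(x,y)=x^m+2\sum_{j=1}^{m-1}x^{m-j}y^{2j}+(m-1)^2y^{2m}-m^2xy^{2m-2}.
\]

\begin{defn}
For $m\ge2$ and $M\ge3$, the \emph{BDS statistic} and the \emph{corrected statistic} are
\[
W_m=\frac{\sqrt M\,\big(C_m(M,\epsilon)-\hat C^m\big)}{\sqrt{4v_m(\hat K,\hat C)}},
\qquad
W_m^*=\frac{\sqrt M\,\big(C_m(M,\epsilon)-\hat C^m\big)}
{\sqrt{4v_m(\hat K,\hat C)+\frac2M v_m(\hat C,\hat C)}} .
\]
A statistic is set equal to $0$ when its denominator vanishes.
\end{defn}

Unless we say otherwise, $(s_t)_{t\in\mathbb Z}$ is independent and identically distributed (IID) with law $F$. We write
\[
g(x)=\E h(x,s_1),\qquad C=\E g(s_1),\qquad K=\E g(s_1)^2,\qquad L=\E g(s_1)^3 .
\]
Norms $\|g\|_r$ are taken with respect to $F$. Note that $g(s_1)>0$ almost surely and $C^2\le K\le C$. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

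\section{Main theorems}

The starting point is the following result.

\begin{thm}[Brock, Dechert, Scheinkman and LeBaron \cite{BDS}]\label{old}
If $F$, $\epsilon$ and $m\ge2$ are fixed and $K>C^2$, then $W_m$ converges in law to $N(0,1)$ as $M\to\infty$.
\end{thm}

Theorem \ref{old} does not say which dimensions can be used with a given amount of data. Brock, Hsieh and LeBaron \cite{BHL} and Kanzler \cite{Kanzler} studied this by simulation. Wolff \cite{Wolff} proposed a Poisson approximation for the correlation integral. Luo, Bai and their coauthors \cite{Luo1,Luo2} proposed finite-sample corrections, in a fixed dimension, for the overlap between delay vectors. We know of no earlier determination of the range of validity. To let the law and the radius vary as well, we use the following notion.

\begin{defn}
Let $0<\delta\le1/4$. The pair $(F,\epsilon)$ is \emph{$\delta$-regular} if
\[
K\ge(1+\delta)C^2\qquad\text{and}\qquad L\le KC^{1/2+\delta}.
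\]
\end{defn}

For a fixed pair this adds nothing to the hypothesis of Theorem \ref{old}. Indeed, Lemma \ref{five} shows that every pair with $K>C^2$ is $\delta$-regular for some $\delta$. No density or moment is required.

\begin{thm}[Uniform normal approximation]\label{uniform}
For each $\delta$ there are $c,\eta>0$ such that, for all $\delta$-regular $(F,\epsilon)$, all $m\ge2$ and all $M\ge3$,
\[
\sup_x|\PP(W^*_m\le x)-\Phi(x)|\le c\,(M^2C^m)^{-\eta}.
\]
The same bound holds for $W_m/\sqrt{1+R}$, where
\begin{equation}\label{R}
R=\frac{v_m(C,C)}{2M\,v_m(K,C)}.
\end{equation}
\end{thm}

\begin{thm}[Exact range of the BDS test]\label{range}
Let $M\to\infty$. Let $m\ge2$ and $(F,\epsilon)$ depend on $M$, with $(F,\epsilon)$ $\delta$-regular for a fixed $\delta$.
\begin{enumerate}
\item $W_m$ converges in law to $N(0,1)$ if and only if $M(K/C)^m\to\infty$.
\item $W^*_m$ converges in law to $N(0,1)$ if and only if $M^2C^m\to\infty$. If this condition fails, no deterministic centring and scaling makes $C_m(M,\epsilon)$ asymptotically standard normal.
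\item Let $(F,\epsilon)$ be fixed and $m/\log M\to a\in[0,\infty]$. The numbers
\[
a_1=\frac1{\log(C/K)},\qquad a_2=\frac2{\log(1/C)},\qquad a_3=\frac1{\log(K/C^2)}
\]
satisfy $a_1<a_2<a_3$, and for $0<\alpha<1$,
\[
\PP(|W_m|>z_\alpha)\longrightarrow
\begin{cases}
\alpha,& a<a_1,\\
1,& a_1<a<a_3,\ a\ne a_2,\\
0,& a>a_3 .
\end{cases}
\]
\end{enumerate}
\end{thm}

To detect \emph{nonlinear} dependence, the test is applied to the residuals $\hat s_t$ of a fitted model, usually with an estimated radius $\hat\epsilon$. For fixed $m$, estimation has no asymptotic effect in a class of models with additive errors \cite{BDS,deLima}. This property fails in general for standardized GARCH residuals \cite{BHL,deLima}. The next theorem shows that the difficulty disappears when $m$ grows, however slowly.

\begin{thm}[Estimated residuals and radius]\label{resid}
Fix $(F,\epsilon)$ with $K>C^2$, where $F$ has a bounded density. Let $m\to\infty$ and $M^2C^m\to\infty$. Suppose that
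\begin{equation}\label{res}
\hat\epsilon-\epsilon=O_P(M^{-1/2}),\qquad
\max_{1\le t<M+m}\frac{|\hat s_t-s_t|}{D_t}=O_P(M^{-1/2}).
\end{equation}
Here $D_t\ge1$ may depend on $M$, is a function of the $s_k$ with $|k-t|\le M^{1/4}$, and satisfies $\sup_{t,M}\E D_t^\nu<\infty$ for some $\nu>2$. Then replacing $(s_t)$ and $\epsilon$ by $(\hat s_t)$ and $\hat\epsilon$ changes $W_m^*$ by $o_P(1)$. In particular, the limit law is still $N(0,1)$.
\end{thm}

Several ideas in the proofs are borrowed. A variance with two competing terms appears in the work of Jammalamadaka and Janson \cite{JJ} on distances between independent points. For finite alphabets, Zubkov and Mikhailov \cite{ZM} studied limit laws for long repetitions. Lippert, Huang and Waterman \cite{LHW} used Stein's method and declumping to find normal and compound Poisson regimes for word matches between two sequences; see also \cite{BKW}. We use the same two tools. In our setting closeness is not transitive, the series is compared with itself, and the centring and variance are estimated. The first of these difficulties is resolved by the inequality of the next section.

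\section{Examples of regular laws and radii}

\begin{lem}\label{five}
For every law on $\mathbb R$ and every radius,
\[
\sup_x g(x)\le\sqrt{2C}\qquad\text{and}\qquad \E g(s_1)^4\le CK .
\]
If $K>C^2$, then $(F,\epsilon)$ is $\delta$-regular for some $\delta$.
\end{lem}

\begin{proof}
Let $u,u'$ be the masses of $[x-\epsilon,x]$ and $(x,x+\epsilon]$. Two points in the same half are within $\epsilon$ of each other, so $C\ge u^2+u'^2\ge g(x)^2/2$.

Now form a graph on $\{1,\dots,5\}$ by joining $i\neq j$ when $h(s_i,s_j)=1$. Call a vertex \emph{full} if it is joined to the other four, and let $A$ be the number of full vertices. Let $B$ be the number of subgraphs made of an edge and a vertex-disjoint path of two edges. Then $\E A=5\,\E g(s_1)^4$ and $\E B=30\,CK$, so it suffices to show that $B\ge6A$.

If a full vertex exists, the other four split into two cliques, one on each side of it. An edge contributes $3$ to $B$ if the remaining vertices form a triangle, and at least $1$ if one of them is full. The case $A=0$ is trivial and $A=4$ is impossible.
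\begin{itemize}
\item $A=1$. The cliques have sizes $2,2$ or $3,1$. In the first case their two edges contribute $3$ each. In the second, the three edges of the triangle contribute at least $1$ each, and the edge from the full vertex to the single vertex contributes $3$. So $B\ge6$.
\item $A=2$. Let $x,x'$ be full. The other vertices can be named $y,y',w$ so that $yy'$ is an edge. Each of $xw$, $x'w$, $yy'$ contributes $3$. The four edges between $\{x,x'\}$ and $\{y,y'\}$ contribute at least $1$ each. So $B\ge13$.
\item $A=3$ or $A=5$. Exactly one edge is missing and $B=21$, or none is missing and $B=30$.
\end{itemize}
Finally, if $K>C^2$ then $g(s_1)$ is positive and not constant. The Cauchy--Schwarz inequality is then strict in $L^2<K\,\E g(s_1)^4\le K^2C$. Both conditions of regularity follow for small $\delta$.
\end{proof}

Shrinking radii are also covered. Let $F$ have a bounded density $f$ such that $f(s_1)$ is not almost surely constant. By Lebesgue differentiation and dominated convergence, $\E g(s_1)^k\sim(2\epsilon)^k\int f^{k+1}$ as $\epsilon\to0$. Hence $K/C^2$ has a limit greater than $1$ and $L=O(KC)$. All sufficiently small radii are therefore $\delta$-regular with the same $\delta$.

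For a concrete case, let $F$ be uniform on $[0,1]$ and $\epsilon=1/4$. Then $C=7/16$ and $K=19/96$. With $M=5000$, about twenty years of daily data, $a_1\log M\approx10.7$ and $a_2\log M\approx20.6$. At $m=15$, formula \eqref{R} gives $R\approx47$. The variance term omitted by the usual statistic is then about 47 times the term it keeps.

\section{The BDS test in growing dimension}

Throughout this section $(F,\epsilon)$ is $\delta$-regular, and
\[
p=C^m,\qquad q=K^m,\qquad \Lambda=M^2p,\qquad V=M^3v_m(K,C)+\tfrac12M^2v_m(C,C).
\]
Let $\hat V$ be the same expression with $\hat K,\hat C$ in place of $K,C$. Then
\begin{equation}\label{count}
W_m^*=\frac M{M-1}\cdot\frac{S-N\hat C^m}{\sqrt{\hat V}} .
\end{equation}
Regularity, together with $K\le C$ and $K^2\le CL$, gives
\begin{equation}\label{pq}
C\le\frac1{1+\delta},\qquad p^2\le q\le p^{3/2+\delta},\qquad L^m\le q\,p^{1/2+\delta}.
\end{equation}

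In Sections \ref{first}--\ref{few} we assume $\Lambda\ge\Lambda_0$ for a fixed $\Lambda_0>0$. The positive constants $c,\eta$ depend only on $\delta$ and $\Lambda_0$ and may change from line to line. The sign $\asymp$ means equality up to such factors. We have $m\le c\log M$ and $1/C\le p^{-1/2}\le cM$, and we may take $M$ large.

A number is called \emph{small} if its modulus is at most $cM^{-\eta}$. A random variable is small if it obeys such a bound outside an event of small probability. Multiplication by a fixed power of $m$ preserves smallness.

\subsection{First estimates}\label{first}

With $u=x/y^2-1$ we have
\[
v_m(x,y)=y^{2m}\sum_{|j|<m}\big[(1+u)^{m-|j|}-1-(m-|j|)u\big].
\]
Every term is nonnegative. If $u\ge\delta$, the sum is at most $(1+2/\delta)(1+u)^m$. The term $j=0$ equals $(1+u)^m$ times the probability that a binomial variable with parameters $m$ and $u/(1+u)$ is at least $2$. This probability is at least $(\delta/(1+\delta))^2$. Thus
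\begin{equation}\label{vsize}
v_m(x,y)\asymp x^m\quad\text{if } x\ge(1+\delta)y^2,\qquad
V\asymp M^3q+\Lambda,\qquad R\asymp\frac{p}{Mq}.
\end{equation}
Since $q\ge p^2$, we get $\Lambda/V\le c\min\{1,(Mp)^{-1}\}$. Consequently
\begin{equation}\label{key}
p^{\gamma}\sqrt{\Lambda/V}\le cM^{-\gamma}\qquad(0<\gamma\le1/2).
\end{equation}

The \emph{weight} of a graph on a set of indices is the probability that $h(s_i,s_j)=1$ for all its edges $ij$.

\begin{lem}\label{paths}
For every law and radius, a vertex-disjoint union of paths with $e$ edges in total has weight at most $K^{e/3}$. In particular $\E H_{ij}\le q^{1/3}$ for all $i<j$.
\end{lem}

\begin{proof}
By independence it suffices to treat one path. It contains $\lfloor(e+1)/3\rfloor$ vertex-disjoint paths of two edges, each of weight $K$. This is enough unless $e\equiv1\pmod3$. In that case there is room for one more disjoint edge, of weight $C\le K^{1/3}$. For the last statement, the $m$ edges $\{i+t,j+t\}$ all have the same lag, so they form disjoint paths.
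\end{proof}

\begin{lem}\label{plug}
We have $\E(\hat C/C-1)^2\le cM^{-1/2}$ and $\E(\hat K/K-1)^2\le cM^{-\delta}$. The relative errors of $\hat C^m$, $v_m(\hat K,\hat C)$, $v_m(\hat C,\hat C)$ and $\hat V$ are small.
\end{lem}

\begin{proof}
Both estimators are unbiased, and summands with disjoint indices are independent. Hence
\begin{equation}\label{varC}
\Var\hat C\le c(K/M+C/M^2).
\end{equation}
The first bound follows from $K\le C^{3/2}$ and $1/C\le cM$.

The summands of $\hat K$ are paths of two edges. A tree on four vertices has weight at most $L$. For the star this is an equality, and for the path it follows from $2g(x)g(y)\le g(x)^2+g(y)^2$. By Lemma \ref{five}, attaching a new vertex multiplies a weight by at most $\sqrt{2C}$. Two summands sharing one, two or three indices therefore have joint weight at most $L\sqrt{2C}$, $K\sqrt{2C}$ or $K$, respectively. So
\[
\frac{\Var\hat K}{K^2}\le c\Big(\frac{L\sqrt C}{MK^2}+\frac{\sqrt C}{M^2K}+\frac1{M^3K}\Big)
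\le c\Big(\frac{C^{\delta-1}}M+\frac{C^{-3/2}}{M^2}+\frac{C^{-2}}{M^3}\Big)\le cM^{-\delta}.
\]
By Chebyshev's inequality the relative errors of $\hat C$ and $\hat K$ are small. The monomials of $v_m(x,y)$ have degree at most $2m$, and for $x\ge y^2$ their moduli sum to at most $cm^2x^m$. The remaining claims follow from \eqref{vsize}.
\end{proof}

\subsection{Many close pairs}\label{many}

A pair $\pi=(i,j)$ with $1\le i<j\le M$ is \emph{far} if its lag $j-i$ exceeds $10m$. Its \emph{windows} are the index sets of $X_i$ and $X_j$. Put
\[
b=mC^{m-1},\qquad \xi_\pi=H_{ij}-p-b\big(h(s_i,s_j)-C\big),\qquad T=\sum_{\pi\ \mathrm{far}}\xi_\pi .
\]
Each term of $T$ has mean zero.

\begin{lem}\label{reduce}
The variable $(S-N\hat C^m-T)/\sqrt V$ is small.
\end{lem}

\begin{proof}
We have the identity
\[
S-N\hat C^m=\sum_{\text{all }\pi}\xi_\pi-N\big(\hat C^m-p-b(\hat C-C)\big).
\]
At most $10mM$ pairs are not far. By Lemma \ref{paths} and \eqref{pq}, their total contribution has expected modulus at most
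\[
cmM(q^{1/3}+mp)\le cm^2p^{\delta/3}\sqrt\Lambda .
\]
After division by $\sqrt V$ this is small, by \eqref{key}.

Outside an event of small probability, $m|\hat C/C-1|\le1$. The last term of the identity is then bounded by $cm^2M^2C^{m-2}(\hat C-C)^2$. By \eqref{varC}, this bound has mean at most
\[
cm^2(MKC^{m-2}+C^{m-1})\le cm^2(M\sqrt q+\sqrt p)\le cm^2M^{-1/2}\sqrt V .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{lem}\label{variance}
The number $\Var T/V-1$ is small.
\end{lem}

\begin{proof}
A window cannot meet both windows of a far pair. So there are three ways in which far pairs $\pi,\pi'$ can be dependent.

\emph{(a) Exactly one window of $\pi$ meets a window of $\pi'$.} Let these windows start at $k$ and $k+r$, where $|r|<m$. Integrating out the other two windows leaves the covariance of $\psi_k$ and $\psi_{k+r}$, where
\[
\psi_k=\prod_{t=0}^{m-1}g(s_{k+t})-b\,g(s_k).
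\]
Each such covariance is $O(m^2q)$, and their sum over $r$ is
\[
\sum_{|r|<m}\big(K^{m-|r|}C^{2|r|}-p^2\big)-2bmC^{m-1}(K-C^2)+b^2(K-C^2)=v_m(K,C).
\]
For each $r$ there are $M^3+O(mM^2)$ ordered choices of $(\pi,\pi')$. The contribution is $M^3v_m(K,C)+O(m^4M^2q)$.

\emph{(b) Both windows meet and the lags are equal.} Then $\pi'=\pi+(r,r)$ with $|r|<m$, and there are $M^2/2+O(mM)$ choices for each $r$. The variables $h(s_{i+t},s_{j+t})$ involved are independent, with first and second moments equal to $C$. The computation in (a) applies with $C$ in place of $K$. The contribution is $\frac12M^2v_m(C,C)+O(m^4Mp)$.

\emph{(c) Both windows meet and the lags $d,d'$ differ.} The edges of $H_\pi$ and $H_{\pi'}$ form two matchings from a left block of indices to a disjoint right block, with no edge in common. A cycle would alternate between them and move by $d-d'$ every two steps, so it could not close. Hence the union consists of paths with $2m$ edges in total, and
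\begin{equation}\label{mis}
\E H_\pi H_{\pi'}\le q^{2/3}.
\end{equation}
It follows that
\[
|\E\xi_\pi\xi_{\pi'}|\le q^{2/3}+2bp+b^2K+m^2p^2\le cm^2p^{1+2\delta/3}.
\]
There are $O(m^2M^2)$ choices, so the contribution is $O(m^4p^{2\delta/3}\Lambda)$.

All three errors are small relative to $V$, by \eqref{vsize} and \eqref{key}.
\end{proof}

We use the bound of Barbour, Karo\'nski and Ruci\'nski \cite{BKR}; see also \cite[Chapter 6]{JLR}. Let $T=\sum\xi_\pi$ be a finite sum of bounded centred variables, with variance $\sigma^2>0$. Suppose that the indices carry a graph such that disjoint sets with no edge between them give independent families. Then
\begin{equation}\label{stein}
\sup_x|\PP(T\le\sigma x)-\Phi(x)|^2\le\frac{c_0}{\sigma^3}
\sum\big(\E|\xi_\pi\xi_{\pi'}\xi_{\pi''}|+\E|\xi_\pi\xi_{\pi'}|\,\E|\xi_{\pi''}|\big).
\end{equation}
The sum runs over ordered triples that form a connected set, with repetitions allowed, and $c_0$ is absolute. The square comes from the usual passage from Lipschitz test functions to distribution functions.

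\begin{lem}\label{normal}
If $\Lambda\ge M^{\delta/3}$, then $\sup_x|\PP(W_m^*\le x)-\Phi(x)|$ is small.
\end{lem}

\begin{proof}
Join two far pairs when a window of one meets a window of the other. Define
\[
Y_\pi=y(X_i,X_j)=H_{ij}+b\,h(s_i,s_j)+(m+1)p .
\]
Then $|\xi_\pi|\le Y_\pi\le2m+2$, and $\E Y_\pi=2(m+1)p\le2Y_\pi$ pointwise. Each summand of \eqref{stein} is therefore at most $3\,\E Y_\pi Y_{\pi'}Y_{\pi''}$. Since $C\le\|g\|_k$, the function $\bar y(x)=\E y(x,X_1)$ satisfies
\[
\|\bar y(X_1)\|_k\le(2m+2)\|g\|_k^m\qquad(k=1,2,3).
\]

Group the six windows of a connected triple into clusters, the connected components of the overlap relation. Different clusters are independent. The starting points in one cluster differ by less than $5m$, so the two windows of a far pair lie in different clusters. The triple is thus a connected multigraph with three edges and no loops on $r\in\{2,3,4\}$ clusters. There are at most $cm^4M^r$ triples with $r$ clusters.

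If $r=2$, bound two factors by $2m+2$. The expectation is at most $cm^3p$.

If $r=3$, keep two edges that form a path and bound the third factor by $2m+2$. Integrate out the two end windows and apply the Cauchy--Schwarz inequality. The expectation is at most $cm^3q$.

If $r=4$, the multigraph is a star or a path. For a star, integrate out the three leaves and apply H\"older's inequality, which gives at most $\E\bar y(X_1)^3$. For a path, integrating out the two ends leaves
\[
\E\big[\bar y(X_i)\,y(X_{i'},X_{j'})\,\bar y(X_j)\big],
\]
where $i,i'$ belong to one cluster and $j,j'$ to another. Use $2\bar y(X_i)\bar y(X_j)\le\bar y(X_i)^2+\bar y(X_j)^2$. Integrate out $X_{j'}$ in the first term and $X_{i'}$ in the second. H\"older's inequality again gives at most $\E\bar y(X_1)^3\le cm^3L^m$.

The sum in \eqref{stein} is therefore at most $cm^7(\Lambda+M^3q+M^4L^m)$. By \eqref{pq}, $M^4L^m\le M^3q\cdot p^\delta\sqrt\Lambda$. By Lemma \ref{variance}, \eqref{vsize} and \eqref{key}, the right side of \eqref{stein} is at most
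\[
cm^7\big(\Lambda^{-1/2}+M^{-\delta}\big),
\]
which is small. Adding a small variable, or multiplying by one plus a small variable, increases the uniform distance to $\Phi$ by at most a small amount. The result follows from \eqref{count} and Lemmas \ref{plug}--\ref{variance}.
\end{proof}

\subsection{Few close pairs}\label{few}

Let $Z_1,Z_2,\dots$ be independent Poisson variables with $\E Z_k=Np(1-C)^2C^{k-1}$, and let $Q=\sum_k kZ_k$.

\begin{lem}\label{poisson}
If $\Lambda_0\le\Lambda\le M^{\delta/3}$, the total variation distance between the laws of $S$ and $Q$ is small. Moreover,
\[
\sup_x|\PP(W_m^*\le x)-\Phi(x)|\le c\Lambda^{-1/2}+cM^{-\eta}.
\]
\end{lem}

\begin{proof}
Here $p\le1/M$, so \eqref{pq} gives
\begin{equation}\label{sparse}
M^3q\le\Lambda^{3/2}p^\delta\le M^{-\delta/2},\qquad
M^2q^{2/3}\le\Lambda p^{2\delta/3}\le M^{-\delta/3}.
\end{equation}
The numbers $Mp$ and $\Lambda p$ are also small.

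For a far pair $\pi=(i,j)$, write $e_t=h(s_{i+t},s_{j+t})$. For $1\le k\le m$, let $I_{\pi,k}$ be the indicator of
\[
e_{-1}=0,\qquad e_0=\dots=e_{m+k-2}=1,\qquad e_{m+k-1}=0 .
\]
It marks the start of a maximal run of exactly $k$ close pairs with the same lag. Its mean is $p(1-C)^2C^{k-1}$. We have $S=\sum_{\pi,k}kI_{\pi,k}$ unless one of the following happens:
\begin{itemize}
\item a pair that is not far is close;
\item a far pair with $i=1$ or $j=M$ is close;
\item a far pair starts a run of more than $m$ close pairs.
\end{itemize}
These events have total probability at most $10mMq^{1/3}+2Mp+\Lambda p$, which is small.

We apply the theorem of Arratia, Goldstein and Gordon \cite[Theorem 2]{AGG}. Suppose that each indicator in a finite family is independent of the collection of its non-neighbours. Then the family is within total variation distance $4(B_1+B_2)$ of independent Poisson variables with the same means. Here $B_1=\sum\E I\,\E I'$ runs over neighbours, including $I'=I$, and $B_2=\sum\E II'$ runs over distinct neighbours.

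The indicator $I_{\pi,k}$ depends on the enlarged windows $[i-1,i+2m-1]$ and $[j-1,j+2m-1]$. Declare two indicators neighbours when some of their enlarged windows meet. Then $B_1\le cm^3M^3p^2$. For $B_2$ there are three cases.
\begin{itemize}
\item Only one enlarged window of each pair is involved. Integrating out the two free windows gives $\E II'\le\E H_\pi H_{\pi'}\le q$.
\item Both are involved and the lags differ. The proof of \eqref{mis} applies and gives $\E II'\le q^{2/3}$.
\item Both are involved and the lags agree. Distinct maximal runs of ones in $(e_t)$ are disjoint, so $\E II'\le p^2\le q$.
\end{itemize}
Thus $B_1+B_2\le cm^4(M^3q+M^2q^{2/3})$, which is small by \eqref{sparse}. To reach $Q$ we add Poisson variables for the pairs that are not far and for $k>m$. Their total mean is at most $10mMp+\Lambda p$. This proves the first claim.

The first three cumulants of $Q$ are
\[
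\kappa_1=Np,\qquad \kappa_2=Np\,\frac{1+C}{1-C},\qquad \kappa_3\le c\Lambda .
\]
By the Berry--Esseen inequality for compound Poisson laws \cite{Michel}, the distribution function of $(Q-\kappa_1)/\sqrt{\kappa_2}$ is uniformly within $c\kappa_3\kappa_2^{-3/2}\le c\Lambda^{-1/2}$ of $\Phi$. From the definition of $v_m$,
\[
v_m(C,C)=p\Big(\frac{1+C}{1-C}+O(m^2\sqrt p)\Big).
\]
With \eqref{sparse}, this shows that $V/\kappa_2-1$ is small. Finally, outside an event of small probability,
\[
N|\hat C^m-p|/\sqrt V\le cm\sqrt\Lambda\,|\hat C/C-1|.
\]
The right side is small, because $\sqrt\Lambda\le M^{1/24}$ and $\E|\hat C/C-1|\le cM^{-1/4}$. The second claim follows from \eqref{count} and Lemma \ref{plug}.
\end{proof}

\subsection{The range of the test}

\begin{proof}[Proof of Theorem \ref{uniform}]
The bound is trivial for $\Lambda<1$. For $\Lambda\ge1$, combine Lemmas \ref{normal} and \ref{poisson} with $M^{-\eta}\le\Lambda^{-\eta/2}$. When $v_m(\hat K,\hat C)>0$ we have $W_m=(1+\hat R)^{1/2}W^*_m$, where $\hat R$ is \eqref{R} evaluated at $\hat K,\hat C$. By Lemma \ref{plug}, this holds outside an event of small probability, and $(1+\hat R)/(1+R)-1$ is small. This gives the statement about $W_m$.
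\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
If $\Lambda\to\infty$, Theorem \ref{uniform} shows that $W^*_m$ is asymptotically standard normal, and that $W_m$ is so exactly when $R\to0$. By \eqref{vsize}, this means $Mq/p\to\infty$. Since $Mq/p\le\sqrt\Lambda$, that condition itself implies $\Lambda\to\infty$. For parts 1 and 2 it remains to exclude normality along a subsequence on which $\Lambda\to\lambda<\infty$.

If $\lambda=0$, then Lemma \ref{paths} and \eqref{pq} give
\begin{equation}\label{empty}
\E S\le\Lambda+mMq^{1/3}\le\Lambda+mp^{\delta/3}\sqrt\Lambda\le\Lambda+c\sqrt\Lambda\to0 .
\end{equation}
So $S=0$ with probability tending to one, and then neither statistic is positive.

If $\lambda>0$, Lemma \ref{poisson} gives $\liminf\PP(S=0)\ge e^{-\lambda/2}$. On the event $S=0$, Lemma \ref{plug} shows that $W_m^*=-Np/\sqrt V+o_P(1)$. On the same event $W_m\to-\infty$ in probability, because $M^3q\to0$ by \eqref{sparse}. Neither behaviour is compatible with a normal limit.

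In both cases $S$ has an atom whose mass is bounded below. This also rules out every deterministic normalization.

For part 3, both inequalities $a_1<a_2<a_3$ are equivalent to $K<C^{3/2}$, which holds by \eqref{pq}. If $a<a_1$, apply part 1. If $a_1<a<a_2$, then $\Lambda\to\infty$ and $R\to\infty$, so $|W_m|\to\infty$ in probability by Theorem \ref{uniform}.

If $a>a_2$, then $S=0$ with probability tending to one, by \eqref{empty}. Also $(\hat K,\hat C)\to(K,C)$ in probability. Applying \eqref{vsize} with $\delta/2$ gives $W_m^2\asymp M(\hat C^2/\hat K)^m$ with probability tending to one. Hence
\[
\frac1m\log W_m^2\longrightarrow\frac1a-\frac1{a_3}\qquad\text{in probability},
\]
which settles the remaining cases.
\end{proof}

\subsection{Estimated residuals}

\begin{proof}[Proof of Theorem \ref{resid}]
Fix $0<\gamma<1/2-1/\nu$ and a constant $A$. Consider the event on which, for all $1\le t<M+m$,
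\[
|\hat\epsilon-\epsilon|\le\frac A{\sqrt M},\qquad
|\hat s_t-s_t|\le\frac{AD_t}{\sqrt M},\qquad
\frac{3AD_t}{\sqrt M}\le M^{-\gamma}.
\]
We have $m=O(\log M)$ and $\max_tD_t=O_P(M^{1/\nu})$. So the probability of this event is as close to one as we wish when first $A$ and then $M$ are large. We count the changes that occur on it. Constants may now depend on $A$, $F$, $\epsilon$ and the moment bound for $D_t$.

Suppose that the replacement changes $H_{ij}$. Then $|s_{i+t}-s_{j+t}|\le\epsilon+M^{-\gamma}$ for every $0\le t<m$. Moreover, for some $t$,
\begin{equation}\label{strip}
\big|\,|s_{i+t}-s_{j+t}|-\epsilon\,\big|\le 3AD/\sqrt M,\qquad
\text{with } D=D_{i+t}\text{ or }D=D_{j+t}.
\end{equation}
Let $g_+$ be the function $g$ for the radius $\epsilon+M^{-\gamma}$. The density is bounded, so $g_+\le g+cM^{-\gamma}$. Since $mM^{-\gamma}\to0$, we get $\|g_+\|_r^m\le c\|g\|_r^m$ for $1\le r\le2$.

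First let $j-i>m+M^{1/4}$. Fix $t$ and take $D=D_{i+t}$; the other choice is symmetric. The vector $X_j$ is independent of $(X_i,D)$. Integrate it out, using the bound on the density for \eqref{strip}. With $\nu'=\nu/(\nu-1)<2$, H\"older's inequality bounds the probability by
\[
\frac c{\sqrt M}\,\E\Big[D_{i+t}\prod_{t'\ne t}g_+(s_{i+t'})\Big]\le\frac c{\sqrt M}\|g\|_{\nu'}^m .
\]
For $m\le j-i\le m+M^{1/4}$ we ignore \eqref{strip} and obtain the bound $cp$. For $j-i<m$, Lemma \ref{paths} gives $cq^{1/3}$. The expected number of changed pairs on our event is therefore at most
\begin{equation}\label{changes}
c\big(mM^{3/2}\|g\|_{\nu'}^m+M^{5/4}p+mMq^{1/3}\big).
\end{equation}

Each term is $o(\sqrt V)$. For the first, $M^{3/2}\|g\|_2^m\le c\sqrt V$, while $m\to\infty$ and $\|g\|_{\nu'}<\|g\|_2$ because $g(s_1)$ is not constant. For the second, use $p\le\sqrt q$. For the third, use \eqref{pq} and \eqref{key}. Hence $S$ changes by $o_P(\sqrt V)$.

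The bound \eqref{changes} also holds in dimension one, where it is $O(M^{3/2})$. So $\hat C$ and $\hat K$ change by $O_P(M^{-1/2})$. Consequently $N\hat C^m$ changes by $O_P(mM^{3/2}p)$. This is $o_P(\sqrt V)$, since $m(C/\sqrt K)^m\to0$. As in Lemma \ref{plug}, the new $\hat V$ is $V(1+o_P(1))$. The theorem follows from \eqref{count} and Theorem \ref{uniform}.
\end{proof}

\section{Applications}

\subsection{Identifying non-linearity in returns}

We check \eqref{res} for two standard models of the returns $r_t$. The errors $s_t$ are IID with a bounded density and $\E|s_t|^\nu<\infty$ for some $\nu>2$. The parameters are estimated with error $O_P(M^{-1/2})$. Put $\ell=\lfloor M^{1/4}\rfloor$.

\emph{Linear model.} Let $r_t$ be a causal stationary autoregression of fixed order. Its moving average coefficients are $O(\rho^j)$ for some $\rho<1$. Hence, uniformly in $t$,
\[
|\hat s_t-s_t|\le O_P(M^{-1/2})\Big(1+\sum_{j\ge1}\rho^j|s_{t-j}|\Big).
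\]
The terms with $j>\ell$, summed over all $t$, have mean $O(M\rho^\ell)\to0$. So \eqref{res} holds with $D_t=1+\sum_{j=1}^\ell\rho^j|s_{t-j}|$.

\emph{GARCH(1,1) model.} Let $r_t=\sigma_ts_t$ be stationary, with
\[
\sigma_t^2=\beta_0+\beta_1r_{t-1}^2+\beta_2\sigma_{t-1}^2,\qquad \beta_0,\beta_1,\beta_2>0.
\]
Start the fitted recursion at time $-\ell$ from a positive value of order $O_P(1)$, so that the first $\ell+1$ residuals are discarded. Put $\hat s_t=r_t/\hat\sigma_t$. Let $\zeta$ be the largest relative error of the three estimates, and let $d_t=|\hat\sigma_t^2/\sigma_t^2-1|$. Subtracting the two recursions gives
\[
d_t\le\zeta+(1+\zeta)w_{t-1}d_{t-1},\qquad w_t=\frac{\beta_2}{\beta_2+\beta_1s_t^2}.
\]
Choose $\zeta_0>0$ with $\rho=(1+\zeta_0)\|w_1\|_\nu<1$. Set $P_{t,0}=1$ and $P_{t,j}=(1+\zeta_0)^jw_{t-1}\cdots w_{t-j}$, so that $\|P_{t,j}\|_\nu=\rho^j$. When $\zeta\le\zeta_0$, iteration gives
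\[
d_t\le\zeta\sum_{j\ge0}P_{t,j}+P_{t,t+\ell}\,d_{-\ell}.
\]
The $P_{t,j}$ with $j>\ell$ again have total mean $O(M\rho^\ell)$. So $d_t\le O_P(M^{-1/2})\sum_{j\le\ell}P_{t,j}$ uniformly in $t\ge1$, and $\max_{t\ge1}d_t=o_P(1)$. Since $|\hat s_t-s_t|\le2|s_t|d_t$ when $d_t\le1/2$, condition \eqref{res} holds with $D_t=1+|s_t|\sum_{j\le\ell}P_{t,j}$.

In both models, if $\E s_t^4<\infty$, the radius may be a fixed multiple of the sample standard deviation of the residuals. Indeed, this differs from the sample standard deviation of the errors by at most the root mean square of $\hat s_t-s_t$, which is $O_P(M^{-1/2})$. Under the conditions of Theorem \ref{resid}, the rule $|W_m^*|>z_\alpha$ is thus a test of either model with asymptotic level $\alpha$.

\subsection{Deterministic series and recurrences}

Theorem \ref{uniform} allows a whole table of statistics to be read at once. Let $\hat m$ be the largest $m\le M$ with $M^2\hat C^m\ge\sqrt{\log M}$. The \emph{table test} rejects the IID hypothesis if
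\[
|W_m^*|>z_{\alpha/(m(m-1))}\qquad\text{for some }2\le m\le\hat m .
\]

\begin{prop}
Fix the radius $\epsilon$.
\begin{enumerate}
\item For an IID series with $K>C^2$, the table test has asymptotic level at most $\alpha$.
\item Let $s_t$ be a bounded observable of an ergodic system of finite entropy $h_\mu$. Suppose that its law has no atoms and that $C<e^{-h_\mu}$, which holds for all small $\epsilon$. Then almost surely the table test rejects for all large $M$.
\item In an IID series with $K>C^2$, overwrite $s_{\lfloor M/2\rfloor+t}$ by $s_t$ for $1\le t\le B\log M$, where $B>a_2$ is fixed. The table test rejects with probability tending to one. In contrast, $\PP(|W_m|>z_\alpha)\to\alpha$ for every sequence $m$ in the range $M(K/C)^m\to\infty$ where the usual statistic is valid.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $m_0$ be the largest $m$ with $M^2C^m\ge\frac12\sqrt{\log M}$. By Lemma \ref{plug} applied at $m_0+1$, $\PP(\hat m\le m_0)\to1$. The nominal levels sum to at most $\alpha$. The errors from Theorem \ref{uniform} for $m\le m_0$ form a geometric sum of order $(\log M)^{-\eta/2}$.

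2. We use the familiar relation between correlation integrals and entropy. Partition the range of the observable into finitely many intervals of length at most $\epsilon$. Let $\mu_w$ be the probabilities of the resulting words of length $m$. The ergodic theorem and Jensen's inequality give, almost surely,
\[
\liminf_{M\to\infty} C_m(M,\epsilon)\ge\sum_w\mu_w^2\ge\exp\Big(\sum_w\mu_w\log\mu_w\Big)\ge e^{-mh_\mu-o(m)} .
\]
For a suitable fixed $m$ this exceeds $C^m$. The empirical law converges weakly to a law without atoms, so $\hat C\to C\in(0,1)$. Hence $W^*_m\to\infty$, while $\hat m\to\infty$.

3. The change moves $\hat C$ and $\hat K$ by $O(\log M/M)$. So $\hat m/\log M\to a_2$ in probability, and $\hat K\le\hat C^{3/2}$ with probability tending to one. At $m=\hat m$ the repeated stretch supplies at least $(B-a_2-o_P(1))\log M$ close pairs. On the other hand, $M^2\hat C^m=O_P((\log M)^{1/2})$, and so $\hat V=O_P((\log M)^{3/4})$ by \eqref{vsize}. Thus $W^*_{\hat m}/\sqrt{\log M}\to\infty$ in probability, whereas the critical value is $O_P(\sqrt{\log\log M})$.

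Now let $M(K/C)^m\to\infty$. Only $O(M\log M)$ pairs have a window that meets the overwritten stretch. All but $O(\log^2M)$ of them involve $2m$ independent variables both before and after the change, and so are close with probability $p$. Hence $S-N\hat C^m$ changes by $O_P((Mp+1)\log^2M)$. This is $o_P(\sqrt V)$, because $M^3p^2+\Lambda\le cV$ and eventually $\Lambda\ge M^{2(1-a_1/a_2)}$. The estimated variance changes by a factor $1+o_P(1)$, and $R\to0$. So $W_m$ keeps its normal limit.
\end{proof}

Part 3 shows that the dimensions gained by the correction add power. A rejection shows dependence; by itself it does not establish chaos.

\subsection{Price levels}

The table in \cite{RCP} is presented for the price series. It is standard advice to apply the test to stationary returns or residuals instead \cite{BHL}. The following elementary limit shows what happens otherwise.

\begin{prop}
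Let $s_t$ be a random walk whose IID increments have mean zero and finite positive variance. Let $\epsilon$ be $r$ times the sample standard deviation of $s_1,\dots,s_M$, with $0<r<2$. For fixed $m\ge2$, both $W_m/\sqrt M$ and $W_m^*/\sqrt M$ converge in law to
\[
\frac{C_B-C_B^m}{2\sqrt{v_m(K_B,C_B)}}>0 .
\]
Here $C_B,K_B$ are the constants $C,K$ of the occupation measure of a Brownian path on $[0,1]$, with radius $r$ times the standard deviation of that measure.
\end{prop}

\begin{proof}
By Donsker's theorem and Skorokhod's representation, we may assume that the rescaled walk converges uniformly to a Brownian path. The empirical law of the rescaled delay vectors then converges to the occupation measure, placed on the diagonal of $\mathbb R^m$. The rescaled radius also converges. The occupation measure has no atoms, so $C_m(M,\epsilon)\to C_B$, $\hat C\to C_B$ and $\hat K\to K_B$.

Its support is an interval of length at least twice its standard deviation, and hence longer than the radius. So $0<C_B<1$. Also $g$ is strictly increasing near the left end of the support, which gives $K_B>C_B^2$.
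\end{proof}

As $m$ increases, the ratio of successive limits tends to $K_B^{-1/2}>1$. A random walk therefore produces large positive statistics that eventually grow geometrically with $m$. The MINSUR table has this form, and its last ratios are close to $1.5$. This does not show that those prices follow a random walk. It shows that their exceeding $1.96$ does not exclude one.

\section{Conclusions}

For a fixed law and radius, the first two conclusions need only the hypothesis $K>C^2$ of the original BDS theorem.
\begin{enumerate}
\item The BDS statistic has its standard normal limit exactly when $M(K/C)^m\to\infty$. In a range of larger dimensions, still of order $\log M$, it rejects IID data with probability tending to one.
\item Adding $2v_m(\hat C,\hat C)/M$ to the estimated variance extends the normal law to the whole range $M^2C^m\to\infty$. No deterministic normalization of the correlation integral goes further.
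\item In growing dimension, and under the conditions of Theorem \ref{resid}, the corrected test applies unchanged to autoregressive and standardized GARCH(1,1) residuals with an estimated radius.
\end{enumerate}

We have not optimized the exponent $\eta$ or made the constant $c$ explicit. Whether the MINSUR returns have dependence beyond a linear or GARCH model is an empirical question, to which the test of Theorem \ref{resid} can now be applied.

\end{document}
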